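\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bin}{\mathrm{Bin}}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem} \newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\begin{center}
{\large Shuffles with arbitrary cuts, cyclic descents, and the major index}

\bigskip
AMS Subject Classifications: 60C05, 05A15, 37E10
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fulman showed that the cycle type of a $k$-riffle shuffle followed by a uniformly random cut has the same law as the factorization type of a random polynomial with non-zero constant term. This theorem is strengthened in two directions. First, the cut need not be uniform. An exact formula is found for a cut at any prescribed position, and for fixed $k$ every non-trivial cut of $n$ cards gives the polynomial law up to an error $O(n^{-1/2})$ in total variation. This order is optimal. Second, a $q$-analog is proved. It gives the joint generating function for permutations by cycle type, cyclic descents and major index, solving a problem posed by Fulman in 2001. It also determines exactly when affine shuffles and shuffles followed by a uniform cut agree on conjugacy classes. Both extensions rest on a bijection with finite invariant multisets of the map $x\mapsto kx$ on the circle.
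\end{abstract}

\section{Introduction}

In the Gilbert-Shannon-Reeds model of a $k$-shuffle, a deck of $n$ cards is divided into $k$ packets of multinomial sizes, and one of the interleavings of the packets is chosen uniformly. Bayer and Diaconis \cite{BD} analyzed this model; the book \cite{DF} surveys the subject. When $k$ is a prime power, Diaconis, McGrath and Pitman \cite{DMP} proved that the cycle type of a $k$-shuffle is distributed as the factorization type of a random monic degree $n$ polynomial over $F_k$. Their tool was the necklace bijection of Gessel and Reutenauer \cite{GR}. Guerder \cite{Gu} has recently carried this analysis further for standardizations of words with independent letters.

A shuffle is usually followed by a cut. Using the Whitehouse module, Fulman \cite[Theorem 8]{F1} proved that a cut at a {\it uniformly random} position changes the answer to the law $Q$ of the factorization type of a random monic polynomial with non-zero constant term. (Section \ref{lifts} defines $Q$ for all integers $k\ge2$.) The argument needs uniformity, since it works with the idempotent which averages over all cuts. He asked for a combinatorial proof, and Zakeri \cite{Z} later raised the same question. The companion conjecture on affine shuffles was proved in \cite{F2} by an argument of Carter. Problem 3 of \cite{F2} asks for the joint generating function of cyclic descents, major index and cycle structure, and whether it settles an equidistribution question, Statement 1 of \cite{F1}. We know of no earlier solution of this problem, and of no earlier result on cycle structure after a non-trivial cut at a fixed position.

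Section \ref{lifts} gives the bijection on which this paper is based. The link between cyclic descents and periodic orbits of $x\mapsto kx$ is not new. Petersen and Zakeri \cite{PZ}, following work of McMullen, counted the orbits which realize a given $n$-cycle, and \cite{Z} used this to count $n$-cycles by cyclic descents. Our bijection is a circular form of the one in \cite{GR}, close in spirit to \cite{PZ} and to Carter's argument. What matters here is that it handles all cycle types while recording both the position of the cut and the major index.

Section \ref{classes} solves Problem 3 of \cite{F2}. The result, Theorem \ref{qanalog}, is a $q$-analog of Fulman's theorem, and the case $q=1$ is a bijective proof of that theorem. Setting $q$ equal to a root of unity proves a stronger form of Statement 1. It also shows that affine $k$-shuffles and $k$-shuffles followed by a uniform cut agree on conjugacy classes if and only if $\gcd(n,k-1)=1$.

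Section \ref{cuts} removes the hypothesis that the cut is uniform. Let $P_j$ be the law of the cycle type of a $k$-shuffle followed by a cut at position $j$. Theorem \ref{exact} is an exact formula for $P_j$. The main result, Theorem \ref{main}, states that there are constants $c_k,C_k>0$ with
\[ \frac{c_k}{\sqrt n}\ \le\ \max_{1\le j\le n-1}\|P_j-Q\|\ \le\ \frac{C_k}{\sqrt n}. \]
Thus moving a single card from top to bottom has asymptotically the same effect on the whole cycle type as a uniform cut. For a random cut, the conclusion of Fulman's theorem holds asymptotically if and only if the probability of the trivial cut tends to zero. The estimate behind the upper bound is proved in Section \ref{estimate}.

The following notation is used throughout. The integers $n$ and $k$ are at least $2$, $\zeta$ is the cycle $(1\,2\cdots n)$, and $\|\cdot\|$ is total variation distance. For $w\in S_n$, a descent is a position $1\le i\le n-1$ with $w(i)>w(i+1)$. The number of descents is $d(w)$ and their sum is $maj(w)$. The number of cyclic descents is $cd(w)=d(w)+\one[w(n)>w(1)]$. We write $n_i$ for the number of parts of size $i$ of a partition, or of $i$-cycles of a permutation, and $a_\lambda=\prod a_i^{n_i(\lambda)}$, $a_w=\prod a_i^{n_i(w)}$. Let $w_0$ be the permutation $i\mapsto n+1-i$. Conjugation by $w_0$ inverts $\zeta$, preserves $d$ and $cd$, and replaces each descent $i$ by $n-i$.

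\section{Necklaces and lifts} \label{lifts}

A necklace is a word in the letters $0,\dots,k-1$, taken up to rotation. It is primitive if its rotations are distinct. Let $\N_n$ be the set of multisets of primitive necklaces of total length $n$. The {\it type} of $M\in\N_n$ is the partition formed by the lengths of its necklaces. Reading around each necklace forever from each of its letters, we regard $M$ as a multiset of $n$ periodic words, or of their base $k$ values in $[0,1]$.

Let $\M_n\subset\N_n$ consist of the multisets which do not contain the one-letter necklace $k-1$. These are exactly the $n$-element multisets in $\mathbb R/\Z$ which $x\mapsto kx$ carries to themselves. The rotation $x\mapsto x-\frac1{k-1}$ and the reflection $x\mapsto\frac1{k-1}-x$ commute with this map, so they act on $\M_n$ preserving type.

Define $Q$ as the law of the type of a uniform element of $\M_n$. If $k$ is a prime power, there are as many primitive necklaces of length $i$ as monic irreducible polynomials of degree $i$ over $F_k$. So $Q$ is then the polynomial law of the introduction.

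The following lemma is standard.

\begin{lemma} \label{model}
Let $\pi$ be uniform in $S_n$, and independently let $U_1,\dots,U_n$ be independent uniform letters. Put $X_i=U_iU_{\pi(i)}U_{\pi^2(i)}\cdots$. Then $\{X_1,\dots,X_n\}$ is uniform in $\N_n$, and $|\N_n|=k^n$. For $m\le n$ it contains a given element of $\N_m$ with probability $k^{-m}$, and given this the remainder is uniform in $\N_{n-m}$. In particular $|\M_n|=(k-1)k^{n-1}$.
\end{lemma}

\begin{proof}
Suppose the words of $M$ have multiplicities $m_1,m_2,\dots$. There are $n!/\prod m_i!$ ways to label them $X_1,\dots,X_n$, and then $\prod m_i!$ permutations $\pi$ for which $X_{\pi(i)}$ is always the shift of $X_i$. So each $M$ arises from $n!$ of the $n!k^n$ pairs $(\pi,U)$. The other assertions follow by deleting the given necklaces.
\end{proof}

A {\it lift} of $w\in S_n$ is a strictly increasing map $f:\Z\to\Z$ such that $f(i+n)=f(i)+kn$ for all $i$, and $f(i)\equiv w(i)\pmod n$ for $1\le i\le n$. Its {\it displacement} $\delta(i)=f(i)-i$ is weakly increasing, and $\delta(i+n)=\delta(i)+(k-1)n$.

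A {\it listing} of $M\in\M_n$ is a weakly increasing sequence $(x_i)_{i\in\Z}$ in which each real number occurs as often as its class mod $1$ occurs in $M$. Thus $x_{i+n}=x_i+1$. The listings of $M$ are the index shifts of the {\it standard} listing, for which $x_1,\dots,x_n\in[0,1)$.

\begin{theorem} \label{bij}
The relation $x_{f(i)}=kx_i$ is a bijection between lifts of elements of $S_n$ and listings of elements of $\M_n$. The cycle type of the permutation equals the type of the multiset. For each integer $c$, the numbers $\delta(i)-cn$ and $x_i-\frac c{k-1}$ have the same sign (positive, zero or negative).
\end{theorem}

\begin{proof}
Given a listing, call $\{i:x_i=x\}$ the block of $x$. Multiplication by $k$ permutes the points of $M$ and preserves multiplicities. So for $x$ in the listing, the blocks of $x$ and $kx$ have the same size. An increasing $f$ with $x_{f(i)}=kx_i$ must map the first onto the second in order, and this rule does define a lift. Since $f$ preserves position within blocks, an orbit of length $\ell$ and multiplicity $m$ gives $m$ cycles of length $\ell$.

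Conversely, let $f$ be a lift. As $f(i)-ki$ is periodic, the limit
\[ x_i=\lim_{m\to\infty}\frac{f^m(i)}{nk^m} \]
exists. It is weakly increasing in $i$, with $x_{i+n}=x_i+1$ and $x_{f(i)}=kx_i$. Since $f$ induces a permutation mod $n$, this is a listing of an element of $\M_n$. It is the only listing corresponding to $f$, because in any such listing $x_i-i/n$ is bounded and $x_i=k^{-m}x_{f^m(i)}$.

Finally, the index $f(i)-cn$ lies in the block of $kx_i-c$. It is therefore greater or less than $i$ when $kx_i-c$ is greater or less than $x_i$. When $kx_i-c=x_i$, the map $f-cn$ is an increasing bijection of this block, so it fixes $i$.
\end{proof}

\section{Conjugacy classes} \label{classes}

For $M\in\M_n$, let $s(M)$ be the sum of all the letters in its necklaces. For the standard listing, $s(M)=(k-1)(x_1+\cdots+x_n)$. Put
\[ G_{n,k}(q)=\sum_{M\in\M_n}q^{s(M)}a_{type(M)}. \]
These polynomials are explicit. By M\"obius inversion, the number $N_k(i,m)$ of primitive necklaces of length $i$ and letter sum $m$ is the coefficient of $q^m$ in $\frac1i\sum_{d|i}\mu(d)(1+q^d+\cdots+q^{(k-1)d})^{i/d}$. Thus $G_{n,k}(q)$ is the coefficient of $u^n$ in
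\[ (1-q^{k-1}a_1u)\prod_{i\ge1}\prod_{m\ge0}(1-q^ma_iu^i)^{-N_k(i,m)}. \]

Theorem \ref{qanalog} answers Problem 3 of \cite{F2}. The corresponding formula for ordinary descents comes from \cite{GR}; see \cite{F3}.

\begin{theorem} \label{qanalog}
For all $n,k\ge2$,
\begin{equation} \label{qid}
\sum_{w\in S_n}q^{maj(w)}\qb{n+k-cd(w)-1}{n-1}_q a_w=\frac{1-q^n}{1-q^{k-1}}\,G_{n,k}(q).
\end{equation}
Consequently, writing $(j,n)$ for $\gcd(j,n)$,
\begin{equation} \label{joint}
\frac{\sum_{w\in S_n}t^{cd(w)}q^{maj(w)}a_w}{(1-t)(1-tq)\cdots(1-tq^{n-1})}
=t\sum_{j=0}^{n-1}q^ja_{n/(j,n)}^{(j,n)}+\sum_{k\ge2}t^k\frac{1-q^n}{1-q^{k-1}}G_{n,k}(q).
\end{equation}
\end{theorem}

\begin{proof}
Write a lift of $w$ as $f(i)=w(i)+nv_i$ for $1\le i\le n$. We count in two ways the lifts with $v_1=0$, giving each the weight $q^{v_1+\cdots+v_n}a_w$.

The conditions on such a lift are that $0=v_1\le\cdots\le v_n\le k$, that $v_i<v_{i+1}$ at each descent, and that $v_n<k$ if $w(n)>w(1)$. Subtract from $v_i$ the number of descents at positions less than $i$. What remains is an arbitrary partition with at most $n-1$ parts, each at most $k-cd(w)$. The total subtracted is $maj(w_0ww_0)$. After conjugating by $w_0$, the total weight is the left side of (\ref{qid}).

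Next use Theorem \ref{bij}. The condition $v_1=0$ says $0\le\delta(1)<n$, that is, $0\le x_1<\frac1{k-1}$. Summing $kx_i=x_{w(i)}+v_i$ over $1\le i\le n$ gives $\sum v_i=(k-1)\sum x_i$. Let $(y_i)$ be the standard listing of $M$, and suppose $M$ has $m$ points in $[0,\frac1{k-1})$. The allowed listings are $x_i=y_{i+h}$ with $0\le h<m$, and for these $\sum v_i=s(M)+(k-1)h$. So $M$ contributes
\[ \frac{q^{s(M)}-q^{s(M)+(k-1)m}}{1-q^{k-1}}\,a_{type(M)}. \]
The rotated multiset $M'=M-\frac1{k-1}$ has standard listing $y_{i+m}-\frac1{k-1}$. Hence $s(M)+(k-1)m=s(M')+n$. Since $M\mapsto M'$ is a type-preserving bijection, summing over $M$ gives the right side of (\ref{qid}).

For (\ref{joint}), compare coefficients of $t^k$ using the $q$-binomial theorem. The case $k\ge2$ is (\ref{qid}). For $k=1$, the permutations with one cyclic descent are the $\zeta^{-j}$ with $0\le j<n$, and $maj(\zeta^{-j})=j$.
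\end{proof}

By \cite[Theorem 2]{F1}, a $k$-shuffle followed by a uniform cut gives $w^{-1}$ probability $\binom{n+k-cd(w)-1}{n-1}/(nk^{n-1})$. So the case $q=1$ of (\ref{qid}) is Fulman's theorem that its cycle type has law $Q$.

Cellini's affine $k$-shuffle \cite{Ce} gives $w^{-1}$ probability $k^{1-n}$ times the sum of the coefficients of $q^0,q^n,q^{2n},\dots$ in $q^{maj(w)}\qb{n+k-cd(w)-1}{n-1}_q$; see \cite[Section 2]{F1}. Corollary \ref{affine} compares the two measures. For prime powers $k$, the ``if'' half of its second part follows from \cite{F1,F2}.

\begin{cor} \label{affine}
\begin{enumerate}
\item In any conjugacy class of $S_n$, the number of $w$ with $cd(w)=d$ and $maj(w)\equiv m\pmod n$ depends only on $d$ and on $m$ modulo $\gcd(n,d-1)$. In particular, for fixed $d$ the major index is equidistributed modulo every divisor of $n$ prime to $d-1$. This is Statement 1 of \cite{F1}.
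\item The cycle type of an affine $k$-shuffle has law $Q$ if and only if $\gcd(n,k-1)=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\omega$ be a root of unity of order $r$, where $r|n$. At $q=\omega$, the factor $(1-q^n)/(1-q^{k-1})$ equals $n/(k-1)$ if $r|k-1$, and $0$ otherwise. The denominator on the left of (\ref{joint}) becomes $(1-t^r)^{n/r}$. So the numerator involves only powers $t^d$ with $r|d-1$. Fourier inversion on $\Z/n\Z$ gives the first assertion.

Put $g=\gcd(n,k-1)$. Averaging (\ref{qid}) over the $n$th roots of unity shows that the expectation of $a_w$ for an affine $k$-shuffle is
\[ \frac1{(k-1)k^{n-1}}\sum_{\omega^g=1}G_{n,k}(\omega). \]
The term $\omega=1$ gives $Q$. If $\omega$ has order $r|g$, the coefficient of $a_1^n$ in $G_{n,k}(\omega)$ is the coefficient of $u^n$ in $(1-u^r)^{-(k-1)/r}$, which is positive. So for $g>1$ the identity permutation is strictly more likely than under $Q$.
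\end{proof}

{\bf Remark:} The first part also has a short direct proof: conjugation by $\zeta$ preserves $cd$ and adds $cd-1$ to the major index mod $n$. Theorem \ref{qanalog} gives in addition the actual counts.

\section{Shuffles followed by an arbitrary cut} \label{cuts}

By \cite{BD}, a $k$-shuffle produces $w$ with probability $k^{-n}\binom{n+k-d(w^{-1})-1}{n}$. Equivalently, $w$ is the standardization of a word $u_1\cdots u_n$ of independent uniform letters: $w(p)$ is the rank of $u_p$, with ties broken from left to right.

Let $P_j$ be the law of the cycle type of $\zeta^jw$. Conjugation by $w_0$ shows that $P_j=P_{-j}$. Hence $P_j$ is also the law of the cycle type of $\zeta^jw^{-1}$, and conventions about the direction of the cut do not matter.

For $M\in\M_n$, take any listing and the corresponding lift, and put
\[ e_j(M)=|\{i\in\Z:\delta(i)=j\}|. \]
Shifting the listing only shifts the argument of $\delta$, so this depends on $M$ alone. In this section $M$ is uniform in $\M_n$ and $\lambda$ is its type. Define
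\[ D_j(\lambda)=(k-1)E[e_j(M)\,|\,\lambda]-1. \]

Theorem \ref{exact} gives the cycle structure after a cut at any position.

\begin{theorem} \label{exact}
For every $j$,
\[ P_j(\lambda)=\frac1{k^n}\sum_{type(M)=\lambda}(1+e_j(M))=Q(\lambda)\left(1+\frac{D_j(\lambda)}k\right). \]
Consequently $\|P_j-Q\|=\frac1{2k}E|D_j|\le\frac1k$.
\end{theorem}

\begin{proof}
The number of increasing maps $\{1,\dots,n\}\to\{1,\dots,kn\}$ congruent mod $n$ to a permutation $\sigma$ is $\binom{n+k-d(\sigma)-1}n$. Adding $j$ to such a map and extending it to $\Z$ gives exactly the lifts of $\zeta^j\sigma$ with $f(0)\le j<f(1)$. So $k^nP_j(\lambda)$ counts the lifts of permutations of type $\lambda$ with $\delta(0)\le j\le\delta(1)$.

By Theorem \ref{bij}, each $M$ of type $\lambda$ contributes the number of shifts $h\in\Z$ with $\delta(h)\le j\le\delta(h+1)$. Since $\delta$ is weakly increasing and unbounded in both directions, this number is $1+e_j(M)$. This proves the formula. Summing over $\lambda$ gives $ED_j=0$, and since $D_j\ge-1$ it follows that $E|D_j|\le2$.
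\end{proof}

For example, $e_0(M)$ is the multiplicity of the point $0$. By rotational symmetry $D_0=n_1-1$, which recovers the theorem of \cite{DMP}.

After a uniform cut the expected number of fixed points is $1$. Proposition \ref{fix} shows that after any fixed non-trivial cut it is smaller, so that $P_j\ne Q$. The monotone function in its proof is a version of the ``runs'' used in \cite{Gu}.

\begin{prop} \label{fix}
For $1\le j\le n-1$, the expected number of fixed points under $P_j$ is
\[ 1-\frac1{k^n}-\sum_{m=2}^n\frac1{k^m}\sum_{b=1}^{k-1}P\big(j-m<\Bin(n-m,b/k)<j\big). \]
\end{prop}

\begin{proof}
Let $F_n(v)$ be the expected number of $p$ with $p-w(p)=v$. We need $F_n(j)+F_n(j-n)$. If $u_p=c$, then $p-w(p)$ is the number of letters greater than $c$ to the left of $p$, minus the number of letters less than $c$ to its right.

Insert $c$ into a word of length $n-1$ having $Y_-$ letters less than $c$ and $Y_+$ letters greater than $c$. As the insertion point moves to the right, this statistic rises from $-Y_-$ to $Y_+$. It increases by one on passing a letter other than $c$. On passing a $c$ it is unchanged, and equals the statistic of that letter in the shorter word. Hence
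\[ F_n(v)=\frac1k\Big(F_{n-1}(v)+\sum_{c=0}^{k-1}P(-Y_-\le v\le Y_+)\Big),\qquad F_0=0. \]
Iterating gives
\[ F_n(j)+F_n(j-n)=\sum_{m=1}^n\frac1{k^m}\sum_{b=1}^{k-1}\Big(P(\Bin(n-m,\tfrac bk)\ge j)+P(\Bin(n-m,\tfrac bk)\le j-m)\Big), \]
which is the stated formula.
\end{proof}

From now on $k$ is fixed. The letters $c,C$ denote positive constants which depend only on $k$ and may change from line to line.

\begin{theorem} \label{main}
For all $n\ge2$,
\[ \frac c{\sqrt n}\le\max_{1\le j\le n-1}\|P_j-Q\|\le\frac C{\sqrt n}. \]
\end{theorem}

The proof uses the following statistics of an element of $\N_n$. Put its $n$ periodic words in weakly increasing order, and let $b_p$ be the letter which precedes the $p$th word in its necklace. Define
\[ h_p=|\{p'\le p:b_{p'}\ne0\}|,\qquad Y=h_n,\qquad z_j=|\{p:b_p=0,\ h_p=j\}|. \]
For $j\ge1$ there is exactly one $p$ with $b_p\neq0$ and $h_p=j$ if $Y\ge j$, and none otherwise. Therefore
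\begin{equation} \label{xi}
\xi_j:=(k-1)z_j-\one[Y\ge j]=\sum_{p=1}^n\big(k\one[b_p=0]-1\big)\one[h_p=j].
\end{equation}
Put $W=(1+n_1(\lambda))^2$. The next proposition is proved in Section \ref{estimate}.

\begin{prop} \label{key}
For $1\le j\le n-1$, one has $E\big[W\,|E[\xi_j\,|\,\lambda]|\big]\le C/\sqrt n$.
\end{prop}

\noindent{\sc Proof of Theorem \ref{main}:} We show that for $1\le j\le n-1$,
\begin{equation} \label{weighted}
E[W|D_j|]\le C/\sqrt n.
\end{equation}
By Theorem \ref{exact} this implies the upper bound. Note that $\M_n$ is at least half of $\N_n$. By Lemma \ref{model}, on $\N_n$ the number $Y$ of non-zero letters is $\Bin(n,1-1/k)$.

Use the standard listing. By Theorem \ref{bij}, $\delta(i)=j$ forces $0<x_i<\frac1{k-1}$, so that $1\le i\le n$. The indices $1\le i\le n-Y$ are those with $0\le x_i<1/k$. The lift maps them in order onto the $p$ with $b_p=0$, and if $f(i)=p$ then $\delta(i)=h_p$. Thus $z_j$ counts the indices with $\delta(i)=j$ and $x_i<1/k$. For $i>n-Y$ one has $\delta(i)\ge\delta(n-Y+1)\ge Y$. So $e_j=z_j$ whenever $Y>j$.

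Suppose $k\ge3$. Since $P_j=P_{n-j}$, we may assume $j\le n/2$. Then $(k-1)e_j-1=\xi_j$ outside the event $Y\le n/2$, which has exponentially small probability. All quantities involved are $O(n^3)$, so (\ref{weighted}) follows from Proposition \ref{key}.

Suppose $k=2$. The reflected multiset $M^*=1-M$ has listing $1-x_{-i}$, lift $n-f(-i)$ and displacement $n-\delta(-i)$. As $1/2\notin M$, it follows that $e_j(M)=z_j(M)+z_{n-j}(M^*)$. Also $Y(M^*)=n-n_1-Y$. Hence
\[ e_j(M)-1=\xi_j(M)+\xi_{n-j}(M^*)+\eta,\qquad|\eta|\le\one[j-n_1\le Y\le j]. \]
Proposition \ref{key} handles the first two terms, since reflection preserves type. For the third, $n_1$ is the multiplicity of the necklace $0$, so Lemma \ref{model} gives
\[ E[W|\eta|]\le2\sum_{m=0}^n\frac{(1+m)^2}{2^m}P\big(j-m\le\Bin(n-m,\tfrac12)\le j\big)\le C\sum_{m=0}^n\frac{(1+m)^3}{2^m\sqrt{n-m+1}}. \]
This is at most $C/\sqrt n$, proving (\ref{weighted}).

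For the lower bound take $j=\lceil n/k\rceil$. The term $m=2$, $b=1$ of Proposition \ref{fix} is at least $c/\sqrt n$. Since $n_1$ has mean $1$ under $Q$, Theorem \ref{exact} gives $|E[n_1D_j]|\ge c/\sqrt n$. For any $A>0$ one has $n_1\le A+W/A$, so by (\ref{weighted})
\[ \frac c{\sqrt n}\le A\,E|D_j|+\frac C{A\sqrt n}. \]
Taking $A=2C/c$ completes the proof. $\Box$ \vspace{2ex}

Corollary \ref{random} treats random cuts, for instance the binomial cut.

\begin{cor} \label{random}
Follow a $k$-shuffle by an independent cut with any law $\nu$ on $\Z/n\Z$, and let $P_\nu$ be the law of the cycle type. Then
\[ \big\|P_\nu-\nu(0)P_0-(1-\nu(0))Q\big\|\le C/\sqrt n. \]
As $n\to\infty$, $\|P_\nu-Q\|\to0$ if and only if $\nu(0)\to0$.
\end{cor}

\begin{proof}
The first assertion follows by averaging Theorem \ref{main}. For the second, $\|P_0-Q\|=\frac1{2k}E|n_1-1|$. This is bounded away from zero, since $M$ contains the point $0$ twice with probability at least $k^{-2}$.
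\end{proof}

Together with the bound $1/k$ of Theorem \ref{exact}, Theorem \ref{main} shows that $\|P_j-Q\|\to0$ uniformly in both $k\ge2$ and $1\le j\le n-1$. We have not determined how the best constants depend on $k$. Nor do we have a product formula for a single $P_j$; this is related to the problem of counting permutations by cycle type and cyclic descent {\it set}.

\section{The main estimate} \label{estimate}

This section proves Proposition \ref{key}. The sum (\ref{xi}) would have conditional mean zero if $b_p$ were uniform and independent of $h_p$. We show that changing one letter changes $h_p$ only slightly, and that the law of $h_p$ is smooth.

We may assume that $n$ is large. Generate $M\in\N_n$ from $(\pi,U)$ as in Lemma \ref{model}, and write $i+m$ for the position $\pi^m(i)$. Let $L=\lceil10\log_2n\rceil$. A cycle of $\pi$, and each position in it, is {\it long} if the cycle has length greater than $2L$, and {\it short} otherwise. The {\it window} of a long position $v$ is $\{v-L,\dots,v+L\}$.

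Put $\tau_i=U_iU_{i+1}\cdots U_{i+L-1}$. For a word $\tau$ of length $L$, let $t=0.\tau$ be its base $k$ value and $r$ its number of leading zeros. If $t>0$ then $k^{-r-1}\le t<k^{-r}$. Using lexicographic order, define
\[ S(\tau)=\sum_{i=1}^n\one[U_i\ne0,\ \tau_{i+1}\le\tau]. \]
Finally, fix $1\le j\le n-1$ and put
\[ t_0=\frac{kj}{(k-1)n},\qquad R=R(t)=1+\log\frac1t,\qquad\kappa(t)=\min\left(1,\frac{tR^2}{n(t-t_0)^2}\right). \]

Lemma \ref{local} is the smoothness estimate. Its proof extracts a binomial summand, a device used for local limit theorems by McDonald \cite{M}. It also uses the Efron-Stein inequality \cite{St}: the variance of a function of independent variables is at most half the sum, over the variables, of the mean square change caused by resampling that variable.

\begin{lemma} \label{local}
Fix $\pi$ with at most $L^2$ cycles. Fix the letters at the short positions and in at most one window, and let the other letters be independent and uniform. Let $\tau$ be a fixed word with $t\ge n^{-3/4}$, and write $S=S(\tau)$. Then for all integers $s$ with $|s-j|\le3L^3$,
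\[ P(S=s)\le C\sqrt{\frac R{nt}}\,\kappa(t),\qquad|P(S=s+1)-P(S=s)|\le C\frac R{nt}\,\kappa(t). \]
\end{lemma}

\begin{proof}
Call a position {\it interior} if it is long and no letter in its window is fixed. All but $O(L^3)$ positions are interior. Note that $r<L/10$.

{\it Step 1: Variance.} Let $S_0$ be the part of $S$ coming from interior $i$. Each of its terms has mean $(1-1/k)(t+k^{-L})$. So $ES_0=\bar s+O(L^3)$, where $\bar s=(1-1/k)nt$.

Resampling $U_v$ can change only the terms $i=v-m$ with $0\le m\le L$. Such a term changes with probability at most $\min(4t,k^{1-m})$. Indeed it must be non-zero before or after resampling, and for $m\ge1$ the $m-1$ letters between $i$ and $v$ must form a prefix of $\tau$. By Minkowski's inequality, the root mean square change in $S_0$ is at most $\sum_m\min(4t,k^{1-m})^{1/2}\le CR\sqrt t$. The Efron-Stein inequality and $nt\ge n^{1/4}$ now give
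\begin{equation} \label{var}
E(S-\bar s)^2\le CntR^2.
\end{equation}

{\it Step 2: Letters which change $S$ by exactly one.} Put $K=r+20$. In each long cycle, of length $\ell$ say, choose $\lfloor\ell/K\rfloor$ positions at least $K$ apart, and discard those which are not interior. This leaves at least $cn/R$ positions, called {\it grid} positions. A grid position $v$ is {\it good} if two conditions hold.
\begin{enumerate}
\item[(a)] With $*$ marking position $v$, the letters around $v$ read $1\,0*0^{r-1}\,1$ if $r\ge2$, and $0\,0*0\,0$ if $r\le1$.
\item[(b)] There is no $m$ with $4\le m\le L$ for which, under some choice of the grid letters, $U_{v-m}\ne0$ and $U_{v-m+1}\cdots U_{v-3}$ is a prefix of $\tau$.
\end{enumerate}
These conditions depend on disjoint sets of non-grid letters in the window of $v$. Condition (a) has probability at least $k^{-r-4}$.

For $4\le m<K$, the event excluded in (b) involves no grid letter and has probability $(1-1/k)k^{3-m}$. These probabilities sum to at most $1/k\le1/2$. For $m\ge K$ it prescribes at least $m-3-m/20\ge m/2$ non-grid letters, and $\sum_{m\ge20}2^{-m/2}<1/4$. So (b) has probability at least $1/4$.

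Let $v$ be good, and change $U_v$ from $0$ to $1$. We claim that, whatever the other grid letters are, $S$ decreases by one if $r\ge2$ and increases by one if $r\le1$. Consider the terms $i=v-m$.
\begin{itemize}
\item Terms with $m\ge4$ are unchanged, by (b).
\item The term $m=3$ is unchanged, since $10$ (for $r\ge2$) or $00$ (for $r\le1$) already decides the comparison with $\tau$.
\item The term $m=1$ is zero.
\item If $r\ge2$, the term $m=2$ drops from $1$ to $0$, since words beginning $0^{r+1}$ are below $\tau$ and words beginning $01$ are above it. The term $m=0$ stays zero, since words beginning $0^{r-1}1$ are above $\tau$.
\item If $r\le1$, the term $m=2$ is zero and the term $m=0$ rises from $0$ to $1$.
\end{itemize}
This proves the claim.

Call $v$ {\it active} if it is good and $U_v\in\{0,1\}$, and let $N$ be the number of active positions. Each grid position is active with probability at least $ct$, and this event depends only on its window. The grid can be split into $4L+1$ classes, each having pairwise disjoint windows. The classes containing at least a fraction $1/(8L+2)$ of the grid cover at least half of it. In each of these the expected number of active positions is at least $cnt/(RL)\ge n^{1/5}$. Chernoff's bound in each such class shows that
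\[ N\ge\sigma^2:=cnt/R \]
outside an event of probability at most $Ce^{-cn^{1/5}}$.

{\it Step 3: Conclusion.} Let $\F$ be generated by the set of active positions and all letters at other positions, and put $Z=E[S|\F]$. By Step 2, given $\F$ the variable $S$ is distributed as $Z-N/2+\Bin(N,1/2)$.

The probability that $\Bin(N,1/2)=N/2+y$ is at most $CN^{-1/2}\min(1,N/y^2)$. Its difference from the next probability is at most $CN^{-1}\min(1,N/y^2)$ in absolute value. (Both bounds follow from Stirling's formula, the second via $\binom N{a+1}-\binom Na=\frac{N-2a-1}{N+1}\binom{N+1}{a+1}$.) Up to the exceptional probability in Step 2, the two quantities in the lemma are therefore at most $C\sigma^{-1}H$ and $C\sigma^{-2}H$, where $H=E\min(1,N/(s-Z)^2)$.

Since $E(S-\bar s)^2=E(Z-\bar s)^2+EN/4$, inequality (\ref{var}) gives
\[ H\le P\Big(|Z-\bar s|\ge\tfrac12|s-\bar s|\Big)+\frac{4EN}{(s-\bar s)^2}\le\frac{CntR^2}{(s-\bar s)^2}. \]
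Also $H\le1$ and $|s-\bar s|\ge n|t-t_0|/2-3L^3$. As $L^6=o(nt)$, it follows that $H\le C\kappa(t)$. Both bounds in the lemma are at least $cn^{-2}$, so they absorb the exceptional probability.
\end{proof}

\noindent{\sc Proof of Proposition \ref{key}:} Let $\G$ be generated by $\pi$ and the letters at short positions.

{\it Step 1: Reduction to $\G$.} A {\it collision} is an equality $\tau_i=\tau_{i'}$ with $i$ long and $i'\ne i$. Given $\G$, each such equality has probability $k^{-L}$. This is clear when $i,i'$ lie in different cycles. When they lie in one cycle of length $\ell>2L$, the $L$ equations form a forest, because no coset of a non-trivial subgroup of $\Z/\ell\Z$ fits into $L$ consecutive positions. So the conditional probability of a collision is at most $n^{-8}$.

Without a collision, each long cycle gives a primitive necklace of its own length. Then $\lambda$ and the event $M\in\M_n$ are determined by $\G$. Moreover $W$ agrees with the $\G$-measurable variable $\tilde W\le W$ which counts only one-letter necklaces coming from short cycles. Since $W|\xi_j|=O(n^3)$ and $P(M\in\M_n)\ge1/2$, it suffices to prove
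\begin{equation} \label{goal}
E\big[\tilde W\,|E[\xi_j\,|\,\G]|\big]\le C/\sqrt n
\end{equation}
for $M$ uniform in $\N_n$. The expectation of $2^{\#\text{cycles of }\pi}$ is $n+1$. So we may discard the event that $\pi$ has more than $L^2$ cycles, and there are then at most $2L^3$ short positions.

Order the words $X_i$, breaking ties by the label $i$. Without a collision, the value of $h_p$ at the word $X_i$ is $S(\tau_i)-\gamma_i$. Here $\gamma_i=0$ for long $i$. For short $i$, $\gamma_i$ is the number of short $i'$ later in the order with $\tau_{i'}=\tau_i$ and $U_{i'-1}\ne0$; it is $\G$-measurable and at most $2L^3$. Words $X_i=000\cdots$ have $h_p=0$ and contribute nothing to (\ref{xi}). So in (\ref{goal}) we may replace $\xi_j$ by
\[ \sum_i\big(k\one[U_{i-1}=0]-1\big)\one[S(\tau_i)=j+\gamma_i], \]
where short $i$ with $X_i=000\cdots$ are omitted.

{\it Step 2: Long positions.} Let $i$ be long, and put $v=i-1$ and $\tau=\tau_i$. Condition on $\G$ and on the letters in the window of $v$ other than $U_v$. Let $S^a$ be the value of $S(\tau)$ when $U_v=a$. The difference $\Delta_a=S^a-S^0$ is determined by the conditioning, and $\Delta:=\max_a|\Delta_a|\le L+1$. The conditional mean of the $i$th term is
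\[ \frac1k\sum_{a=1}^{k-1}\big(P(S^0=j)-P(S^0=j-\Delta_a)\big). \]
In absolute value this is at most $\Delta$. If $t\ge n^{-3/4}$, Lemma \ref{local} shows that it is at most $C\Delta R\kappa(t)/(nt)$.

We claim that
\begin{equation} \label{small}
E[\Delta\,|\,\G,\tau]\le2k^{-r}\le2k(t+k^{-L}).
\end{equation}
Let $a\ne0$, and consider the terms of $S(\tau)$ at the positions $v-m$, $0\le m\le L$. The term $m=0$ contributes $1$ to $\Delta_a$. Let $m_0$ be the least $m\in[1,L]$ with $U_{v-m}\ne0$, or $\infty$ if there is none. The terms with $1\le m<m_0$ vanish.

The term $m_0$ is counted in $S^0$, because the first $L$ letters of $0^{m_0}\tau$ form a word which is at most $\tau$. So it contributes $0$ or $-1$ to $\Delta_a$. It contributes $-1$ if $m_0\le r$, because words beginning $0^{m_0-1}a$ are then above $\tau$.

A term with $m>m_0$ contributes only if $U_{v-m+1}\cdots U_{v-1}$ is a prefix of $\tau$. This word has a non-zero letter, which forces $m\ge r+2$. Therefore
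\[ \Delta\le\one[m_0>r]+\sum_{m=r+2}^L\one[U_{v-m+1}\cdots U_{v-1}\text{ is a prefix of }\tau], \]
and (\ref{small}) follows by taking expectations.

Given $\G$, the number $t$ is uniform on the multiples of $k^{-L}$ in $[0,1)$. For $t\ge n^{-3/4}$, the functions $R$ and $\kappa$ change by a bounded factor when $t$ moves by $k^{-L}\le n^{-10}$. So the total contribution of the long positions to $|E[\xi_j|\G]|$ is at most
\[ Cn\cdot n^{-3/2}+C\int_{n^{-3/4}}^1R(t)\kappa(t)\,dt. \]
Where $|t-t_0|\ge t/2$, the integrand is at most $4R^3/(nt)$, which contributes $O(L^4/n)$. Elsewhere $\frac23t_0<t<2t_0$, and the contribution is at most $CR(t_0)^2\sqrt{t_0/n}\le C/\sqrt n$. Since $E\tilde W\le C$ by Lemma \ref{model}, the long positions contribute at most $C/\sqrt n$ to (\ref{goal}).

{\it Step 3: Short positions.} Let $i$ be short, and let $x\in(0,1]$ be the value of $X_i$. It differs from the value of $\tau_i$ by at most $k^{-L}$. By Lemma \ref{local}, the conditional mean of the $i$th term is at most $Cg(x)$ in absolute value, where
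\[ g(x)=1\ \text{ if }x<2n^{-3/4},\qquad g(x)=\sqrt{\frac{R(x)}{nx}}\,\kappa(x)\ \text{ otherwise.} \]

If $X_i$ has least period $\ell$, then $\ell\le2L$ and $x=a/(k^\ell-1)$ with $1\le a<k^\ell$. Let $m_x$ be the multiplicity of $x$ in $M$. We have $W\le C\sum(1+m')^2$, where $m'$ runs over the multiplicities of the $k$ one-letter necklaces. For $\ell>1$, Lemma \ref{model} gives $P(m_x\ge\alpha,\ m'\ge\beta)\le k^{-\alpha\ell-\beta}$, so $E[Wm_x]\le Ck^{-\ell}$. The same bound holds for $\ell=1$, since multiplicities have bounded moments. Hence the short positions contribute to (\ref{goal}) at most
\[ C\sum_{\ell=1}^{2L}k^{-\ell}\sum_{a=1}^{k^\ell-1}g\Big(\frac a{k^\ell-1}\Big). \]

Fix $\ell$, and divide the values $x=a/(k^\ell-1)$ into three groups.
\begin{itemize}
\item Those with $x<2n^{-3/4}$ contribute at most $Cn^{-3/4}$.
\item Among the others, those with $|x-t_0|\ge n^{-1/3}$ have $g(x)\le Cn^{-5/6}$, and so contribute at most $Cn^{-5/6}$.
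\item There remain at most $2n^{-1/3}k^\ell+1$ values, each with $g(x)\le Cn^{-1/2}x^{-2/3}$. The sum of these bounds is largest for the smallest values of $a$, so they contribute at most $Cn^{-1/2}(n^{-1/3}+k^{-\ell})^{1/3}$.
\end{itemize}
Summing over $\ell\le2L$ gives at most $C/\sqrt n$. This proves (\ref{goal}). $\Box$

\end{document}
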